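\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem{claim}{Claim}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{5mm}}\item {\it Proof.} }{\hfill$\lozenge$\end{list}\medskip}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\torso[2]{#1\langle #2\rangle}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cZ{\mathcal{Z}}

\begin{document}
\title{Finding paths of large rank deterministically}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A framework is a graph whose vertices carry elements of a matroid.
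We prove that if the matroid is represented over a finite field or over the rationals, then one can decide deterministically, in time $2^{(k+p)^{O(1)}}n^{O(1)}$, whether there are $p$ vertex-disjoint paths between two given vertex sets whose union has rank at least $k$.
In particular, finding an $(s,t)$-path with at least $k$ colors is fixed-parameter tractable without randomness.
This answers a question raised by Fomin, Golovach, Korhonen, Simonov, and Stamoulis.
Earlier algorithms were either randomized, or restricted to planar graphs and doubly exponential in $k$.
\end{abstract}

\section{Introduction}

A \emph{framework} consists of a graph $G$, a matroid $M$, and a set $E_v$ of elements of $M$ for each vertex $v$ of $G$. The usual definition has $E_v=\{v\}$. The \emph{rank} of a subgraph $H$ of $G$ is the rank of $\bigcup_{v\in V(H)}E_v$ in $M$.
The problem \textsc{Maximum Rank $(s,t)$-Path} asks for a path from $s$ to $t$ of rank at least $k$.
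It contains the problem of finding a long path and the problem of finding a cycle through $k$ given vertices~\cite{BHT,Kawarabayashi,Wahlstrom}.
For partition matroids it is \textsc{Maximum Colored $(s,t)$-Path}, which asks for a path with at least $k$ colors in a vertex-colored graph.

Fomin, Golovach, Korhonen, Simonov, and Stamoulis~\cite{FGKSS} obtained the first fixed-parameter algorithms for these two problems, more generally for $p$ disjoint paths between two vertex sets. Their running time is $2^{k+p}n^{O(1)}$ for colors, and $2^{p+O(k^2\log(q+k))}n^{O(1)}$ for matroids represented over a field of order $q$.
Eiben, Koana, and Wahlstr\"om~\cite{EKW} achieved $2^kn^{O(1)}$ for fields of characteristic two.
All these algorithms test polynomial identities at random points, and the possibility of derandomization was left open in~\cite{FGKSS}.
Fomin, Golovach, Korhonen, and Stamoulis~\cite{FGKS} then gave a deterministic algorithm for one path in a planar graph, running in time $2^{2^{O(k\log k)}}n^{O(1)}$. They left general graphs open, and identified the main obstacle as rerouting a path without lowering its rank.

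We settle the problem for all graphs. Throughout, $n$ denotes the size of the input, and an operation in the underlying field counts as one step.

\begin{theorem}\label{thm:main}
Let a framework on a graph $G$ be given, with its matroid represented over a finite field or over $\mathbb{Q}$, together with sets $S,T\subseteq V(G)$ and positive integers $k$ and $p$.
In deterministic time $2^{(k+p)^{O(1)}}n^{O(1)}$, one can find $p$ vertex-disjoint paths from $S$ to $T$ whose union has rank at least $k$, or conclude that there are no such paths.
\end{theorem}

Let $\cZ$ be a family of vertex subsets. Taking the free matroid on $\cZ$, with $E_v=\{Z\in\cZ:v\in Z\}$, gives the following.

\begin{corollary}\label{cor:sets}
Given a graph $G$, vertices $s$ and $t$, and a family $\cZ$ of vertex subsets, one can decide in deterministic time $2^{k^{O(1)}}n^{O(1)}$ whether some $(s,t)$-path meets at least $k$ sets of $\cZ$.
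\end{corollary}

By trying every edge $st$, both statements extend to cycles.
Theorem~\ref{thm:main} improves on~\cite{FGKS} by an exponential even for planar graphs. For arbitrary rational matrices and general graphs, we know of no earlier fixed-parameter algorithm, even a randomized one.
On the other hand, the randomized algorithms are faster where they apply, and those of~\cite{FGKSS} also minimize the total length, which ours does not.

The main tool comes from the work of Kwon and Marx~\cite{KM} on the Erd\H{o}s-P\'osa property of minor-models that meet many prescribed sets.
Extending a theorem of Marx, Seymour, and Wollan~\cite{MSW}, they showed that either several vertex sets can be rooted at the same time in a large grid model, or a small separation cuts some of them off from the grid.
In the first case they complete partial models through the grid. In the second case they repeat the argument behind the separation, and a parameter decreases.
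The number of repetitions does not depend on the number of prescribed sets.

For paths, it is not enough to apply this dichotomy to the color classes. Take a large grid containing $t$, and join a new vertex $s$ to every grid vertex by a path of length two whose middle vertex has a color of its own. Many colors can be rooted in the grid, but an $(s,t)$-path contains only one middle vertex.
We apply the dichotomy instead to the boundary of an unknown solution and the boundary of a known candidate for replacing a part of it. If both can be rooted together, then the replacement succeeds. Otherwise the resulting separation can be guessed in part, and the unknown portion of the boundary becomes smaller.

In Section~\ref{sec:grid}, we show that a rooted grid model is as useful as a clique for the paths that we seek. The proof combines the column-marking argument of~\cite{KM} with the familiar uncrossing of two chords. Rerouting through a wall was used for cycles through given vertices by Kawarabayashi~\cite{Kawarabayashi}, and for planar frameworks in~\cite{FGKS}.

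In Section~\ref{sec:irrelevant}, we use this to find a matroid element that can be discarded. The graph itself is left unchanged, so we do not need to bound its tree-width.
Marx and Wollan~\cite{MW} used representative sets to discard terminals in a disjoint paths problem. Our way of narrowing down the region to be reduced follows recursive understanding~\cite{CCHPP,GKMW,KT}, and our search tree is in the spirit of that of Huang and Ward~\cite{HW}.
In Section~\ref{sec:main}, we deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected, and disjoint means vertex-disjoint. We write $[m]=\{1,\ldots,m\}$, and we identify a component with its vertex set. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$. A set is \emph{stable} if it spans no edge; the word \emph{independent} always refers to the matroid. A \emph{separation} is a pair $(V_1,V_2)$ of sets with union $V(G)$ and no edge between $V_1\setminus V_2$ and $V_2\setminus V_1$.

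\paragraph{Linkages.}
For $S,T\subseteq V(G)$ with $\abs S=\abs T$, an \emph{$(S,T)$-linkage} is a set of $\abs S$ disjoint paths from $S$ to $T$. Thus every vertex of $S\cup T$ is an end of one of the paths. The linkage is \emph{through $X$} if its paths cover $X$.

For a component $K$ of $G-Q$, let $\torso{G}{Q,K}$ be obtained from $G-K$ by making $Q$ a clique. Replacing each passage through $K$ by an edge gives the following.

\begin{lemma}\label{lem:torso}
If $K$ is disjoint from $S\cup T\cup X$ and $G$ has an $(S,T)$-linkage through $X$, then so does $\torso{G}{Q,K}$.
\end{lemma}

\paragraph{Havens and cuts.}
We use a variant of the havens of Seymour and Thomas~\cite{ST}. For a positive integer $c$, a \emph{$c$-haven} assigns to each set $Z$ of at most $c$ vertices a component $K(Z)$ of $G-Z$, so that any two assigned components intersect. It follows that
\begin{equation}\label{eq:haven}
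K(Z')\cap Z=\emptyset \quad\text{implies}\quad K(Z')\subseteq K(Z).
\end{equation}
In particular, $K(Z')\subseteq K(Z)$ when $Z\subseteq Z'$. When the haven is clear, we abbreviate $\torso{G}{Q,K(Q)}$ to $\torso GQ$.

A \emph{cut for} a vertex set $Y$ is a set $Z$ with $\abs Z\le c$ and $K(Z)\cap Y=\emptyset$. A set $Q$ with $\abs Q\le c$ is a cut for itself. We call it \emph{free} if it has no smaller cut, and \emph{tight} if all its other cuts are larger. Tight sets are free.

\begin{lemma}\label{lem:cuts}
The following hold for every $c$-haven.
\begin{enumerate}[(a)]
\item If $Q$ is a cut for $Y$, then every cut for $Q$ is a cut for $Y$.
\item Subsets of free sets are free, and subsets of tight sets are tight.
\item If $Q$ is free, then $Q=N(K(Q))$.
\item Every minimum cut for $Y$ is free. If $Y$ has a cut, then it has a tight minimum cut.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:haven}.

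For (b), let $P\subseteq Q$ and let $Z$ be a cut for $P$ with $\abs Z\le\abs P$. Then $Z\cup(Q\setminus P)$ is a cut for $Q$ of size at most $\abs Q-\abs P+\abs Z$. If $Q$ is free, then $\abs Z=\abs P$. If $Q$ is tight, then this cut equals $Q$, and so $Z=P$.

For (c), let $Z=N(K(Q))\subseteq Q$. Then $K(Q)$ is a component of $G-Z$ that meets $K(Z)$, so it equals $K(Z)$. Hence $Z$ is a cut for $Q$, and $Z=Q$.

The first part of (d) follows from (a). For the second, choose a minimum cut $Q$ for $Y$ with $K(Q)$ minimal. A cut $Z$ for $Q$ with $\abs Z\le \abs Q$ is again a minimum cut for $Y$, and $K(Z)\subseteq K(Q)$. So $K(Z)=K(Q)$, and $Z=Q$ by (c).
\end{proof}

\paragraph{Well-linked sets.}
A set $W$ is \emph{well-linked} if $G$ has an $(S,T)$-linkage for all $S,T\subseteq W$ of equal size. By Menger's theorem, this fails exactly when some separation satisfies
\begin{equation}\label{eq:wl}
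\abs{V_1\cap V_2}<\min\{\abs{V_1\cap W},\abs{V_2\cap W}\}.
\end{equation}
Such a separation can be found with $4^{\abs W}$ flow computations.

\begin{lemma}\label{lem:wl}
Let $c\ge1$ and let $W$ be well-linked with $\abs W>3c$.
\begin{enumerate}[(a)]
\item If $\abs Z\le c$, then a unique component $K_W(Z)$ of $G-Z$ contains all but at most $c$ vertices of $W$. The map $K_W$ is a $c$-haven, and $G$ has tree-width at least $c$.
\item For $K_W$, one can compute minimum cuts and test whether a set is free in time $2^{\abs W}n^{O(1)}$.
\item If $X$ is stable and $Q$ is a free cut for $N(X)$ with respect to $K_W$, then $X$ is disjoint from $Q\cup K_W(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $D$ be a minimal union of components of $G-Z$ with $\abs{D\cap W}>c$. The separation $(D\cup Z,V(G)\setminus D)$ shows that $\abs{W\setminus D}\le c$. If $D$ has several components, then $\abs{D\cap W}\le 2c$ by minimality, contradicting $\abs W>3c$. So $D$ is a component. Each $K_W(Z)$ contains more than half of $W$, which gives uniqueness and the haven property. Every tree-decomposition has a bag whose deletion leaves no component with more than half of $W$, and this bag must have more than $c$ vertices.

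(b) A set $Z$ with $\abs Z\le c$ is a cut for $Y$ if and only if it meets all paths from $Y$ to some $W'\subseteq W$ with $\abs{W\setminus W'}\le c$. Indeed, one can take $W'=W\cap K_W(Z)$, and conversely $K_W(Z)$ meets every such $W'$. So one flow computation for each $W'$ suffices.

(c) Every vertex of $Q\cup K_W(Q)$ has a neighbor in $K_W(Q)$, by Lemma~\ref{lem:cuts}(c) and since $\abs{K_W(Q)}\ge2$. No vertex of $X$ has one.
\end{proof}

The next lemma is the usual step in approximating tree-width~\cite{RS13}.

\begin{lemma}\label{lem:split}
Let $N(R)\subseteq W\subseteq R\cup N(R)$ with $\abs{N(R)}<w=\abs W$. In time $4^wn^{O(1)}$, one can either confirm that $W$ is well-linked, or find disjoint sets $R_1,R_2\subsetneq R$ such that $\abs{N(R_i)}<w$ for $i=1,2$ and $\abs{R\setminus(R_1\cup R_2)}<2w$.

Moreover, given any graph and any $w\ge1$, one can find in the same time a well-linked set of size $w$ or a tree-decomposition of width less than $2w$.
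\end{lemma}
\begin{proof}
Given a separation as in \eqref{eq:wl}, let $R_1=R\setminus(W\cup V_2)$ and $R_2=R\setminus(W\cup V_1)$. These are proper subsets of $R$, because $W$ meets $R$. We have $N(R_1)\subseteq(V_1\cap V_2)\cup(W\setminus V_2)$, so $\abs{N(R_1)}<w$, and likewise for $R_2$. The rest of $R$ lies in $W\cup(V_1\cap V_2)$.

For the second statement, apply this recursively, starting from $R=V(G)$ and using $N(R)\cup(R\setminus(R_1\cup R_2))$ as a bag. When $\abs{R\cup N(R)}\le w$, use $R\cup N(R)$ as a leaf bag.
\end{proof}

\paragraph{Grid models.}
A \emph{grid model of order $g$} consists of disjoint non-empty connected sets $\eta(i,j)\subseteq V(G)$ for $i,j\in[g]$, with an edge between $\eta(i,j)$ and $\eta(i',j')$ whenever $\abs{i-i'}+\abs{j-j'}=1$. Its $i$-th \emph{row} is $\bigcup_j\eta(i,j)$, and its $j$-th \emph{column} is $\bigcup_i\eta(i,j)$. If $\abs Z\le c<g$, then all rows and columns that avoid $Z$ lie in one component of $G-Z$. These components form the \emph{$c$-haven of the model}.

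\begin{theorem}[Chekuri and Chuzhoy~\cite{CC}]\label{thm:grid}
There is a polynomial $\kappa$ such that every graph of tree-width at least $\kappa(g)$ contains a grid model of order $g$.
\end{theorem}

We take $\kappa$ to have non-negative integer coefficients and to satisfy $\kappa(g)\ge g$.

\paragraph{Important separators and representative families.}
For a vertex $v\notin W'$, a \emph{$(v,W')$-separator} is a set $Z$, disjoint from $W'\cup\{v\}$, that meets every path from $v$ to $W'$. Its \emph{reach} is the component of $G-Z$ containing $v$. It is \emph{important} if it is inclusion-wise minimal and no $(v,W')$-separator of size at most $\abs Z$ has a reach that properly contains the reach of $Z$.

\begin{theorem}[Marx~\cite{Marx}; Chen, Liu, and Lu~\cite{CLL}]\label{thm:important}
There are at most $4^c$ important $(v,W')$-separators of size at most $c$, and they can be listed in time $4^cn^{O(1)}$.
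\end{theorem}

A set $F$ \emph{extends} $Y$ if $F\cap Y=\emptyset$ and $F\cup Y$ is independent. The following is the deterministic form of a result of Fomin, Lokshtanov, Panolan, and Saurabh~\cite{FLPS}.

\begin{theorem}[Lokshtanov, Misra, Panolan, and Saurabh~\cite{LMPS}]\label{thm:rep}
Let $M$ be represented over a finite field or over $\mathbb Q$, and let $\cF$ be a family of independent sets of size $j$, where $j\le k$ and $M$ has rank at least $k$. In deterministic time $2^{O(k)}\abs{\cF}n^{O(1)}$, one can compute $\cF'\subseteq\cF$ with $\abs{\cF'}\le\binom kj$ such that every set of size $k-j$ that is extended by a member of $\cF$ is extended by a member of $\cF'$.
\end{theorem}

\section{Rerouting through a rooted grid model}\label{sec:grid}

In this section, we prove the converse of Lemma~\ref{lem:torso} for free sets. Define
\[w(c):=3\kappa\bigl((2c+1)^3\bigr)+1.\]
This is a polynomial, and $w(c)>3c$.

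\begin{theorem}\label{thm:reroute}
Let $W$ be a well-linked set of size $w(c)$ in $G$, and let $Q$ be free with respect to the $c$-haven $K=K_W$. Let $S,T\subseteq V(G)\setminus K(Q)$ have equal size, and let $X$ be disjoint from $Q\cup K(Q)$. Then $G$ has an $(S,T)$-linkage through $X$ if and only if $\torso GQ$ has one.
\end{theorem}

We first work with the haven of a grid model. Given an ordering $q_1,\ldots,q_m$ of $Q$, two pairs $q_aq_b$ and $q_{a'}q_{b'}$ \emph{cross} if $a<a'<b<b'$. The proof of the next lemma is that of Kwon and Marx~\cite[Theorem~3.1]{KM}. We repeat it because we need cuts to refer to the given model.

\begin{lemma}\label{lem:rooted}
Let $K$ be the $c$-haven of a grid model of order at least $(c+1)^3$, and let $Q$ be free. There are an ordering of $Q$ and a vertex $z\in K(Q)$ with the following property. For every set of disjoint pairs in $Q$ of which no two cross, the pairs can be joined by disjoint paths with all inner vertices in $K(Q)\setminus\{z\}$.
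\end{lemma}
\begin{proof}
Let $m=\abs Q$. We may assume that $m\ge1$. We mark columns in $m$ rounds, $m$ columns in each round.

In round $i$, pick one vertex from each of $m$ unmarked columns. A set $Z$ of fewer than $m$ vertices avoids one of these columns. So if $Z$ met all paths from $Q$ to the picked vertices, it would be a cut for $Q$, contrary to freeness. By Menger's theorem, there are $m$ disjoint paths that start in $Q$ and end in distinct unmarked columns. Let $\cP_i$ be such a system with as few vertices as possible, and mark the $m$ columns in which it ends. By minimality, $\cP_i$ avoids all columns that remain unmarked, and hence so does $Q$.

After the last round, $m^2$ columns are marked. The order of the model is at least $(m^2+1)m$, so there are consecutive unmarked columns $j+1,\ldots,j+m$. Let $D=\bigcup_{i,a\in[m]}\eta(i,j+a)$. Obtain $G'$ from $G-D$ by contracting each set $\eta(m+1,j+a)$ to a vertex $u_a$.

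\begin{claim}
$G'$ contains $m$ disjoint paths from $Q$ to $\{u_1,\ldots,u_m\}$.
\end{claim}
\begin{clproof}
Let $Z\subseteq V(G')$ with $\abs Z<m$. For some $i$, the set $Z$ avoids all columns marked in round $i$. It also avoids one path of $\cP_i$, one of the rows $m+2,\ldots,2m+1$, and the part remaining in $G'$ of some column $j+a$. This path, the column in which it ends, this row, and this partial column together connect $Q$ to $u_a$ in $G'-Z$. The claim follows from Menger's theorem.
\end{clproof}

Let $q_a$ be the first vertex of the path ending at $u_a$, and let $Y_a$ be the vertex set of this path with $u_a$ replaced by $\eta(m+1,j+a)$. The sets $Y_a$ are connected, pairwise disjoint, and disjoint from $D$. The unmarked columns lie in $K(Q)$, and therefore so do $D$ and all sets $Y_a\setminus\{q_a\}$.

For a pair $q_aq_b$ with $a<b$, let $r=m+1-(b-a)\ge2$. We join $q_a$ to $q_b$ by following $Y_a$, then column $j+a$ as far as row $r$, then row $r$ as far as column $j+b$, then column $j+b$, and finally $Y_b$. Two pairs that do not cross span disjoint or nested intervals, so their routes are disjoint. No route uses the first row of $D$, and we choose $z\in\eta(1,j+1)$.
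\end{proof}

A linkage may pair up its ends in any way, and this lets us remove crossings.

\begin{proposition}\label{prop:uncross}
Let $K$, $Q$, and $z$ be as in Lemma~\ref{lem:rooted}. Let $S,T\subseteq V(G)\setminus K(Q)$ have equal size, and let $X$ be disjoint from $Q\cup K(Q)$. If $\torso GQ$ has an $(S,T)$-linkage through $X$, then so does $G-z$.
\end{proposition}
\begin{proof}
Call an edge a \emph{chord} if both its ends are in $Q$. Choose an $(S,T)$-linkage through $X$ in $\torso GQ$ with the fewest chords, and subject to this, with the fewest crossing pairs of chords. No two of its chords share a vertex. Otherwise we could replace them by a single chord, since the shared vertex is not in $X$.

Direct the paths from $S$ to $T$. Suppose that two chords cross, one traversed from $x$ to $y$ and the other from $x'$ to $y'$. If they lie on different paths, replace them by $xy'$ and $x'y$. If they lie on the same path, with $xy$ first, replace them by $xx'$ and $yy'$; this reverses the subpath from $y$ to $x'$. In both cases we get an $(S,T)$-linkage with the same vertex set and the same number of chords.

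The two new chords do not cross each other. Place $Q$ on a circle in the given order, and consider any third chord. It splits $\{x,y,x',y'\}$ into two arcs. If the arcs have sizes $0$ and $4$, or $1$ and $3$, then it crosses as many new chords as old ones. If both have size $2$, then it crosses both old chords. So the number of crossing pairs has decreased, a contradiction.

Hence no two chords cross, and we replace the chords by the paths of Lemma~\ref{lem:rooted}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reroute}]
By Lemma~\ref{lem:torso} and Proposition~\ref{prop:uncross}, it suffices to show that $K_W$ is the $c$-haven of a grid model of order $(2c+1)^3$.

Let $G'$ be a smallest induced subgraph of $G$ that contains $W$ and in which $W$ is well-linked. By Lemma~\ref{lem:wl}(a) and Theorem~\ref{thm:grid}, $G'$ contains a grid model of order $(2c+1)^3$. Let $K'$ be its $2c$-haven in $G'$.

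Let $Z\subseteq V(G)$ with $\abs Z\le c$, and let $D$ be the component of $G-Z$ containing the columns that avoid $Z$. Suppose that $D\ne K_W(Z)$. Then $\abs{D\cap W}\le c$, so the set $Z'=(Z\cap V(G'))\cup(D\cap W)$ has size at most $2c$. The set $K'(Z')$ is connected, avoids $Z$, and contains a column. Thus it lies in $D$ and avoids $W$.

So $W$ has a cut with respect to $K'$. Let $Q'$ be a minimum one, which is free. Apply Lemma~\ref{lem:torso} and Proposition~\ref{prop:uncross} to $G'$ and $Q'$, with $2c$ in place of $c$, with $X=\emptyset$, and with all pairs of subsets of $W$ of equal size. We obtain a vertex $z\in K'(Q')$, which is not in $W$, such that $W$ is well-linked in $G'-z$. This contradicts the choice of $G'$.
\end{proof}

\section{Finding an irrelevant terminal}\label{sec:irrelevant}

An \emph{instance} consists of a graph $G$, sets $S,T\subseteq V(G)$ of size $p\ge1$, an integer $k\ge1$, a matroid of rank at least $k$ represented over a finite field or over $\mathbb Q$, and a set $U\subseteq V(G)\setminus(S\cup T)$ of \emph{terminals}. We require that $U$ is stable, that every terminal has degree $2$, and that the terminals are elements of the matroid.

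A \emph{solution} is an independent set $X\subseteq U$ of size $k$ such that $G$ has an $(S,T)$-linkage through $X$. A terminal $v$ is \emph{irrelevant} if either there is no solution or some solution avoids $v$. The goal of this section is the following.

\begin{theorem}\label{thm:irrelevant}
There is a bound $\tau=2^{(k+p)^{O(1)}}$ such that, in every instance with more than $\tau$ terminals, an irrelevant terminal can be found in deterministic time $2^{(k+p)^{O(1)}}n^{O(1)}$.
\end{theorem}

\subsection{Linkages through a given set}

We need to test whether a given set is a solution. For cycles, a deterministic fixed-parameter test is due to Kawarabayashi~\cite{Kawarabayashi}. The version we need follows quickly from Theorem~\ref{thm:reroute}.

\begin{proposition}\label{prop:test}
Given a graph $G$ and sets $S,T,X\subseteq V(G)$ with $\abs S=\abs T=p\ge1$, one can decide in deterministic time $2^{(p+\abs X)^{O(1)}}n^{O(1)}$ whether $G$ has an $(S,T)$-linkage through $X$.
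\end{proposition}
\begin{proof}
We may assume that $X$ is disjoint from $S\cup T$. For each $x\in X$ in turn, replace $x$ by a path $x'x^*x''$, join $x'$ and $x''$ to all former neighbors of $x$, and put $x^*$ into $X$ in place of $x$. The answer does not change. Now $X$ is stable and its vertices have degree $2$.

Let $c=2\abs X+2p$, and apply Lemma~\ref{lem:split} with $w=w(c)$. If it returns a well-linked set $W$, compute a minimum cut $Q$ for $N(X)\cup S\cup T$ with respect to $K_W$. By Lemma~\ref{lem:wl}(c) and Theorem~\ref{thm:reroute}, we may replace $G$ by the smaller graph $\torso GQ$. The neighborhoods of the vertices of $X$ do not change, so we can repeat this step.

Eventually we obtain a tree-decomposition of width less than $2w$. We add $S\cup T$ to every bag and run the standard dynamic program~\cite{book}, whose states record the degrees of the bag vertices and the pairing of those of degree one. This takes time $2^{O(w\log w)}n^{O(1)}$.
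\end{proof}

\subsection{Representative pieces}

Fix an instance. A \emph{piece} is a triple $(A,\beta,F)$, where $A\subseteq V(G)$, the \emph{boundary} $\beta$ is a sequence of distinct vertices outside $A$ that includes all of $N(A)$, and $F\subseteq A\cap U$ is independent with $\abs F\le k$. We say that the piece \emph{uses} the terminals in $F$.

A \emph{context} is a tuple $(C,\gamma,S',T',X')$, where $C$ is a graph, the \emph{boundary} $\gamma$ is a sequence of distinct vertices of $C$, and $S',T',X'\subseteq V(C)$ with $\abs{S'}=\abs{T'}=p$. A piece and a context with boundaries of equal length are \emph{glued} as follows. We add to $C$ a new copy of $G[A]$, and join the copy of $u\in A$ to the $i$-th vertex of $\gamma$ whenever $u$ is adjacent in $G$ to the $i$-th vertex of $\beta$. The piece \emph{fits} the context if the glued graph has an $(S',T')$-linkage through $X'$ and the copy of $F$.

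If $X$ is a solution and $A$ is disjoint from $S\cup T$, then $(A,\beta,X\cap A)$ fits the context $(G-A,\beta,S,T,X\setminus A)$, because the glued graph is $G$.

\begin{lemma}\label{lem:pieces}
There is a non-decreasing function $\lambda(b)=2^{O((b+p)^2+k)}$ with the following property. Given a list $\cL$ of pieces with boundaries of length $b$, one can compute in time $2^{(b+p+k)^{O(1)}}(\abs\cL n)^{O(1)}$ a sublist $\cL'$ of at most $\lambda(b)$ pieces such that the following holds. If $(A,\beta,F)\in\cL$ fits a context $\cC$ and $F$ extends a set $Y$ of size $k-\abs F$, then some $(A',\beta',F')\in\cL'$ with $\abs{F'}=\abs F$ fits $\cC$ and $F'$ extends $Y$.
\end{lemma}
\begin{proof}
Call a context with a boundary of length $b$ \emph{small} if it has at most $2(b+2p)$ vertices. Up to isomorphism, there are $2^{O((b+p)^2)}$ small contexts. For each of them and each $j\in\{0,\ldots,k\}$, use Proposition~\ref{prop:test} to find the pieces of $\cL$ that fit it and use exactly $j$ terminals. Apply Theorem~\ref{thm:rep} to their terminal sets. For each retained set, put one of these pieces with that terminal set into $\cL'$.

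It remains to show that if a piece fits $\cC=(C,\gamma,S',T',X')$, then it fits a small context $\cC_0$ such that every piece fitting $\cC_0$ fits $\cC$. Take a linkage showing that the piece fits $\cC$, and let $J$ consist of $S'\cup T'$ and the vertices of $\gamma$. The edges of the linkage in $C$ split into paths with both ends in $J$ and no inner vertex in $J$. There are at most $\abs J\le b+2p$ such paths, and they cover $X'\setminus J$.

The graph of $\cC_0$ consists of $J$ and, for each of these paths, one new vertex adjacent to its two ends. We keep $\gamma$, $S'$, and $T'$, and replace $X'$ by the union of $X'\cap J$ and the set of new vertices. The given piece fits $\cC_0$. For any piece fitting $\cC_0$, the corresponding linkage uses both edges at every new vertex. Substituting the original paths shows that this piece fits $\cC$.
\end{proof}

For the rest of the section, let
\[h:=2k+2p,\qquad c:=h(h+1),\qquad w:=w(c),\qquad \tau:=k\lambda(w).\]
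If $b\le w$, then the pieces in $\cL'$ use at most $\tau$ terminals altogether. A \emph{region} is a set $R\subseteq V(G)\setminus(S\cup T)$ with $\abs{N(R)}<w$ and $\abs{R\cap U}>\tau$.

\begin{lemma}\label{lem:smallregion}
Given a region $R$, one can find an irrelevant terminal in time $2^{(k+p)^{O(1)}}\abs{R\cap U}^{O(k)}n^{O(1)}$.
\end{lemma}
\begin{proof}
Fix an ordering $\beta$ of $N(R)$, and apply Lemma~\ref{lem:pieces} to the list of all pieces $(R,\beta,F)$. Some terminal $v\in R$ is used by no piece in the sublist. Let $X$ be a solution. Some piece $(R,\beta,F')$ in the sublist fits $(G-R,\beta,S,T,X\setminus R)$, where $F'$ extends $X\setminus R$ and $\abs{F'}=\abs{X\cap R}$. The glued graph is again $G$, so $(X\setminus R)\cup F'$ is a solution avoiding $v$.
\end{proof}

\subsection{Exchanging pieces across a grid model}

We now treat regions with too many terminals for Lemma~\ref{lem:smallregion}. In the next two statements, $W$ is a well-linked set of size $w$, and all cuts refer to the $c$-haven $K=K_W$.

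\begin{lemma}\label{lem:cells}
For each vertex $v$, one can compute in time $2^w4^cn^{O(1)}$ a family $\cA(v)$ of at most $2^w4^c$ vertex sets such that
\begin{enumerate}[(a)]
\item every $A\in\cA(v)$ contains $v$, satisfies $\abs{N(A)}\le c$, and is a component of $G-N(A)$ other than $K(N(A))$;
\item if $Q$ is tight and $v\notin Q\cup K(Q)$, then the component of $G-Q$ containing $v$ belongs to $\cA(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $W'\subseteq W\setminus\{v\}$ with $\abs{W\setminus W'}\le c$, put into $\cA(v)$ the reaches of all important $(v,W')$-separators of size at most $c$, using Theorem~\ref{thm:important}. Such a reach $A$ avoids $W'$, while $K(N(A))$ meets $W'$. This gives (a).

For (b), let $A$ be the component and let $P=N(A)$. By Lemma~\ref{lem:cuts}(b), $P$ is tight. We have $K(P)\ne A$, since $K(P)\supseteq K(Q)$. So for $W'=W\cap K(P)$, the set $P$ is a $(v,W')$-separator with reach $A$. Let $Z$ be any $(v,W')$-separator with $\abs Z\le\abs P$ whose reach $A^+$ contains $A$. Then $P\subseteq A^+\cup Z$, and $K(Z)\ne A^+$ because $K(Z)$ meets $W'$. Hence $Z$ is a cut for $P$, and $Z=P$ by tightness. This shows that $P$ is important.
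\end{proof}

We call the members of the families $\cA(v)$ \emph{cells}.

\begin{proposition}\label{prop:exchange}
There is a bound $\tau^*=2^{(k+p)^{O(1)}}$ with the following property. Let $R$ be a region with more than $\tau^*$ terminals, and suppose that $N(R)\subseteq W\subseteq R\cup N(R)$. In time $2^{(k+p)^{O(1)}}n^{O(1)}$, one can find an irrelevant terminal or a region $R'\subsetneq R$.
\end{proposition}
\begin{proof}
Suppose that $\abs Z\le c$ and that $D$ is a union of components of $G-Z$ other than $K(Z)$. The set $R'=(R\cap D)\setminus W$ is a proper subset of $R$, since $W$ meets $R$. Moreover, $N(R')\subseteq Z\cup(D\cap W)$, so $\abs{N(R')}\le 2c<w$. If $R'$ has more than $\tau$ terminals, then we output it.

We perform this check for every cell $D$, and for $D=V(G)\setminus(B\cup K(B))$ whenever a label $B$ is created below. So we may assume that each of these sets $D$ contains at most $\tau+c$ terminals of $R$.

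We now select some terminals. First, we select all terminals of $R$ that lie in a member of $\cA(u)$ for some $u\in W$. Next, we build a rooted tree of depth at most $h$. Its nodes are labelled by sets of at most $c$ vertices, and its root has label $\emptyset$. At each node, with label $B$, we select all terminals of $R\setminus K(B)$. If the node has depth less than $h$, then we also do the following for each $m\in[h]$.
\begin{enumerate}[(1)]
\item Let $\cL_{B,m}$ be the list of all pieces $(A,\beta,F)$ such that $A\subseteq R\setminus(W\cup B)$ is a cell, the set $P=N(A)\setminus B$ has size $m$, the set $B\cup P$ is free, and $\beta$ lists first $B$ and then $P$, each in a fixed order of $V(G)$.
\item Compute the sublist $\cL'_{B,m}$ of Lemma~\ref{lem:pieces}, and select all terminals used by its pieces.
\item For each piece of $\cL'_{B,m}$, with boundary $B\cup P'$, create a child for every label of size at most $c$ of the form $\bigcup_{u\in B\cup P'}Z_u$, where each $Z_u$ is either $\{u\}$ or $N(D)$ for some $D\in\cA(u)$.
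\end{enumerate}
Each list $\cL_{B,m}$ has at most $n2^w4^c(\tau+c+1)^k$ pieces, and its boundaries have length at most $c$. Each node has at most $\Delta:=h\lambda(w)(1+2^w4^c)^c$ children. So the procedure runs in the stated time, and it selects at most
\[\tau^*:=w2^w4^c(\tau+c)+(\Delta+1)^h(\tau+2c+h\tau)\]
terminals. Let $v\in R$ be a terminal that is not selected. We prove that $v$ is irrelevant.

Suppose not. Then there is a solution $X$, and every solution contains $v$. Let $Y=N(X)\cup S\cup T$, so that $\abs Y\le h$. We say that a node of depth $d$ with label $B$ is \emph{good} if there is a tight cut $Q$ for $Y$ with
\[B\subseteq Q,\qquad \abs{Q\setminus B}\le h-d,\qquad \abs Q\le(d+1)h.\]
The root is good by Lemma~\ref{lem:cuts}(d). Take a good node of maximum depth, with $d$, $B$, and $Q$ as above. By Lemma~\ref{lem:wl}(c), $X$ is disjoint from $Q\cup K(Q)$. Let $A$ be the component of $G-Q$ containing $v$. Let $P=N(A)\setminus B$ and $m=\abs P$.

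\begin{claim}
We have $A\subseteq R\setminus W$ and $1\le m\le h-d$.
\end{claim}
\begin{clproof}
If $A$ contains a vertex $u\in W$, then $A\in\cA(u)$ by Lemma~\ref{lem:cells}(b), and $v$ is selected. So $A$ avoids $W\supseteq N(R)$. Since $A$ is connected and meets $R$, it lies in $R\setminus W$.

We have $m\le\abs{Q\setminus B}\le h-d$. If $m=0$, then $A$ is a component of $G-B$. It is not $K(B)$, because $K(B)\supseteq K(Q)$. Then $v\in R\setminus K(B)$, and again $v$ is selected.
\end{clproof}

In particular, $d<h$ and $A$ is disjoint from $S\cup T$. The set $A$ is a cell by Lemma~\ref{lem:cells}(b), and $B\cup P\subseteq Q$ is free by Lemma~\ref{lem:cuts}(b). Hence $\cL_{B,m}$ contains a piece $(A,\beta,X\cap A)$, and this piece fits the context $\cC=(G-A,\beta,S,T,X\setminus A)$.

By Lemma~\ref{lem:pieces}, some piece $(A',\beta',F')\in\cL'_{B,m}$ fits $\cC$, and
\[X':=(X\setminus A)\cup F'\]
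is an independent set of size $k$. It avoids $v$, since $v\in A$ and the terminals of $F'$ are selected. Thus $X'$ is not a solution.

Let $P'=N(A')\setminus B$ and $Q^+=Q\cup P'$. Then $\abs{Q^+}\le\abs Q+m\le(d+2)h\le c$. The next claim is the half of the dichotomy in which $Q$ and $P'$ are rooted in the grid together.

\begin{claim}\label{cl:cut}
$Q^+$ has a cut of size less than $\abs Q+m$.
\end{claim}
\begin{clproof}
Suppose not. Then $Q\cap P'=\emptyset$ and $Q^+$ is free. By Lemma~\ref{lem:cuts}(c), every vertex of $Q^+$ has a neighbor in $K(Q^+)\subseteq K(Q)$. Hence $P'\subseteq K(Q)$.

Since $N(A')\subseteq Q^+$, the set $K(Q^+)$ lies in $K(N(A'))$, which is a component of $G-N(A')$ different from $A'$. So $A'$ has no vertex in $K(Q^+)$ and no neighbor in it. It follows that $A'$ is disjoint from $Q^+$. As $A'$ is connected, avoids $Q$, and has a neighbor in $P'$, it lies in $K(Q)$. Therefore $V(G)\setminus K(Q)$, $P'$, and $A'$ are pairwise disjoint vertex sets of $\torso G{Q^+}$.

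Let $G_1$ be obtained by gluing $(A',\beta',F')$ and $\cC$. It has an $(S,T)$-linkage through $X\setminus A$ and the copy of $F'$. The copy of $A'$ is attached only to $B\cup P\subseteq Q$, so $K(Q)$ is still a component of $G_1-Q$. This component contains no vertex of $S\cup T\cup X$ and no vertex of the copy. By Lemma~\ref{lem:torso}, the graph $G_2=\torso{G_1}{Q,K(Q)}$ has such a linkage as well.

Let $u_1,\ldots,u_m$ and $u'_1,\ldots,u'_m$ be the vertices of $P$ and $P'$, in the orders given by $\beta$ and $\beta'$. Each $u_iu_i'$ is an edge of $\torso G{Q^+}$. Contracting each $u_i'$ into $u_i$ gives a graph that contains $G_2$ as a subgraph, with $A'$ in the role of its copy. We lift the linkage through these contractions. A path that meets the contracted vertex now uses $u_i$, $u_i'$, or both, and if it ended there, it now ends at $u_i$. This gives an $(S,T)$-linkage through $X'$ in $\torso G{Q^+}$.

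The set $X'$ is disjoint from $Q^+\cup K(Q^+)$, and $S\cup T$ is disjoint from $K(Q^+)$. By Theorem~\ref{thm:reroute}, $G$ has an $(S,T)$-linkage through $X'$. So $X'$ is a solution, a contradiction.
\end{clproof}

Let $Z$ be a tight minimum cut for $Q^+$. By Claim~\ref{cl:cut}, $\abs Z<\abs Q+m\le(d+2)h$. By Lemma~\ref{lem:cuts}(a), $Z$ is a cut for $Y$.

Consider $u\in B\cup P'$, and note that $u\notin K(Z)$. If $u\in Z$, let $Z_u=\{u\}$. Otherwise, the component $D$ of $G-Z$ containing $u$ belongs to $\cA(u)$, and we let $Z_u=N(D)$. In both cases $Z_u\subseteq Z$ and $u\notin K(Z_u)$.

Let $B'=\bigcup_{u\in B\cup P'}Z_u\subseteq Z$. By step (3), $B'$ labels a child of our node. Since $K(B')\subseteq K(Z_u)$ for all $u$, the set $B'$ is a cut for $B\cup P'$. The latter set is free by step (1), so $\abs{B'}\ge\abs B+m$. Consequently,
\[\abs{Z\setminus B'}\le(\abs Q+m-1)-(\abs B+m)=\abs{Q\setminus B}-1\le h-(d+1).\]
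Thus $Z$ shows that this child is good, which contradicts the maximality of $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irrelevant}]
Since $\abs U>\tau$ and $2p<w$, the set $V(G)\setminus(S\cup T)$ is a region. Given a region $R$, we find an irrelevant terminal or a smaller region, as follows. We use that $\tau^*\ge 2\tau+2w$.

If $R$ has at most $\tau^*$ terminals, then we apply Lemma~\ref{lem:smallregion}. Otherwise $\abs R>w$, and we choose a set $W$ of size $w$ with $N(R)\subseteq W\subseteq R\cup N(R)$. If $W$ is well-linked, then we apply Proposition~\ref{prop:exchange}. If it is not, then Lemma~\ref{lem:split} gives sets $R_1,R_2\subsetneq R$ that together contain more than $\tau^*-2w\ge2\tau$ terminals, and so one of them is a region.

The region can shrink at most $n$ times, and each round takes time $2^{(k+p)^{O(1)}}n^{O(1)}$.
\end{proof}

\section{Finding paths of large rank}\label{sec:main}

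We can now derive the main theorem.

\begin{thmmain}
Let a framework on a graph $G$ be given, with its matroid represented over a finite field or over $\mathbb{Q}$, together with sets $S,T\subseteq V(G)$ and positive integers $k$ and $p$.
In deterministic time $2^{(k+p)^{O(1)}}n^{O(1)}$, one can find $p$ vertex-disjoint paths from $S$ to $T$ whose union has rank at least $k$, or conclude that there are no such paths.
\end{thmmain}

\begin{proof}
Add a set $S^*$ of $p$ new vertices, each adjacent to all of $S$, and a set $T^*$ of $p$ new vertices, each adjacent to all of $T$. The new vertices carry no elements. Then replace each edge $uv$ by a path whose inner vertices include one terminal for each element of $E_u\cup E_v$, with no two terminals adjacent. Each terminal receives a copy of the column representing its element. If these columns have rank less than $k$, then we answer no. Otherwise we have an instance with $S^*$ and $T^*$ in the roles of $S$ and $T$.

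Every $(S^*,T^*)$-linkage of the new graph gives $p$ disjoint paths from $S$ to $T$ in $G$, and every such system of paths arises in this way. The elements represented by the terminals on the linkage are exactly those carried by its original vertices, since each of these vertices is incident with an edge that is used. Hence the required paths exist if and only if the instance has a solution.

While there are more than $\tau$ terminals, we find an irrelevant terminal by Theorem~\ref{thm:irrelevant} and remove it from $U$, leaving the graph and the matroid as they are. This preserves the existence of a solution. When at most $\tau$ terminals remain, we test each of the at most $\tau^k$ independent subsets of size $k$ by Proposition~\ref{prop:test}.

If one of them, say $X$, is a solution, then we delete edges one at a time for as long as an $(S^*,T^*)$-linkage through $X$ remains. The remaining edges form such a linkage. The total time is $2^{(k+p)^{O(1)}}n^{O(1)}$.
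\end{proof}

\section{Conclusion}

We have shown that paths of large rank can be found in deterministic fixed-parameter time in all undirected graphs, whenever the matroid is represented over a finite field or the rationals. The matroid enters only through independence tests and Theorem~\ref{thm:rep}. The exponent of our running time is a polynomial of large degree, inherited in part from Theorem~\ref{thm:grid}, and we do not know whether $2^{O(k+p)}n^{O(1)}$ can be achieved deterministically.

The proof of Proposition~\ref{prop:uncross} changes both the pairing of the ends and the order in which the terminals are visited. It therefore gives nothing when these are prescribed, and this suggests the following problem.
\begin{itemize}
\item Given a framework with a represented matroid and pairs $(s_1,t_1),\ldots,(s_p,t_p)$, is it fixed-parameter tractable in $k+p$ to find disjoint paths joining each $s_i$ to $t_i$ whose union has rank at least $k$?
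\end{itemize}
The case $k=0$ is the disjoint paths problem, solved by Robertson and Seymour~\cite{RS13}, and the case $p=1$ is contained in Theorem~\ref{thm:main}.

\begin{thebibliography}{99}
\bibitem{BHT} A.~Bj\"orklund, T.~Husfeldt, and N.~Taslaman. Shortest cycle through specified elements. In \emph{Proc. SODA}, 2012.
\bibitem{CC} C.~Chekuri and J.~Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J. ACM} 63, 2016.
\bibitem{CLL} J.~Chen, Y.~Liu, and S.~Lu. An improved parameterized algorithm for the minimum node multiway cut problem. \emph{Algorithmica} 55, 2009.
\bibitem{CCHPP} R.~Chitnis, M.~Cygan, M.~Hajiaghayi, M.~Pilipczuk, and M.~Pilipczuk. Designing FPT algorithms for cut problems using randomized contractions. \emph{SIAM J. Comput.} 45, 2016.
\bibitem{book} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
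\bibitem{EKW} E.~Eiben, T.~Koana, and M.~Wahlstr\"om. Determinantal sieving. In \emph{Proc. SODA}, 2024.
\bibitem{FGKSS} F.~V. Fomin, P.~A. Golovach, T.~Korhonen, K.~Simonov, and G.~Stamoulis. Fixed-parameter tractability of maximum colored path and beyond. \emph{ACM Trans. Algorithms}, 2024. arXiv:2207.07449.
\bibitem{FGKS} F.~V. Fomin, P.~A. Golovach, T.~Korhonen, and G.~Stamoulis. Computing paths of large rank in planar frameworks deterministically. In \emph{Proc. ISAAC}, 2023. arXiv:2305.01993.
\bibitem{FLPS} F.~V. Fomin, D.~Lokshtanov, F.~Panolan, and S.~Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. \emph{J. ACM} 63, 2016.
\bibitem{GKMW} M.~Grohe, K.~Kawarabayashi, D.~Marx, and P.~Wollan. Finding topological subgraphs is fixed-parameter tractable. In \emph{Proc. STOC}, 2011.
\bibitem{HW} C.-C. Huang and J.~Ward. FPT-algorithms for the $\ell$-matchoid problem with a coverage objective. \emph{SIAM J. Discrete Math.} 37, 2023.
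\bibitem{Kawarabayashi} K.~Kawarabayashi. An improved algorithm for finding cycles through elements. In \emph{Proc. IPCO}, 2008.
\bibitem{KT} K.~Kawarabayashi and M.~Thorup. The minimum $k$-way cut of bounded size is fixed-parameter tractable. In \emph{Proc. FOCS}, 2011.
\bibitem{KM} O.~Kwon and D.~Marx. Erd\H{o}s-P\'osa property of minor-models with prescribed vertex sets. arXiv:1904.00879, 2019.
\bibitem{LMPS} D.~Lokshtanov, P.~Misra, F.~Panolan, and S.~Saurabh. Deterministic truncation of linear matroids. \emph{ACM Trans. Algorithms} 14, 2018. arXiv:1404.4506.
\bibitem{Marx} D.~Marx. Parameterized graph separation problems. \emph{Theoret. Comput. Sci.} 351, 2006.
\bibitem{MSW} D.~Marx, P.~Seymour, and P.~Wollan. Rooted grid minors. \emph{J. Combin. Theory Ser. B} 122, 2017.
\bibitem{MW} D.~Marx and P.~Wollan. An exact characterization of tractable demand patterns for maximum disjoint path problems. In \emph{Proc. SODA}, 2015. arXiv:1411.0871.
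\bibitem{RS13} N.~Robertson and P.~D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63, 1995.
\bibitem{ST} P.~D. Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B} 58, 1993.
\bibitem{Wahlstrom} M.~Wahlstr\"om. Abusing the Tutte matrix: an algebraic instance compression for the $K$-set-cycle problem. In \emph{Proc. STACS}, 2013.
\end{thebibliography}

\end{document}
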